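\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\baire}{\omega^{\omega}}
\newcommand{\cantor}{2^{\omega}}
\newcommand{\bpi}{\mathbf{\Pi}^0_2}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\res}{{\upharpoonright}}

\title{Hurewicz's theorem for spaces without a countable base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Brecht showed that four countable spaces account for every failure of a co-analytic countably based $T_0$-space to be quasi-Polish. We remove the assumption of a countable base. We prove that there is a finite family of spaces such that a sequential $T_0$-space with a Borel base and a Borel convergence relation is countably based if and only if it contains no member of the family. The same family works for all $T_0$-quotients of countably based spaces. This gives a finite list of obstructions to being quasi-Polish in both settings. For Hausdorff spaces the family can be replaced by eight explicit spaces, six of which are regular. In particular, a regular sequential space with a Borel base and Borel convergence is Polish if and only if it contains none of these six and no closed copy of the rationals.
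\end{abstract}

\maketitle

\section{Introduction}

Quasi-Polish spaces, introduced by M.~de Brecht \cite{dB13}, are the complete objects among the countably based $T_0$-spaces, and much of classical descriptive set theory extends to them. The ways in which completeness can fail are well understood. W.~Hurewicz \cite{Hu} proved that a co-analytic subset of a Polish space is Polish unless it contains a closed copy of the rationals $S_2$. De Brecht \cite{dB18} proved that a co-analytic subset of a quasi-Polish space is quasi-Polish unless it contains a $\bpi$-copy of $S_2$, of the cofinite space $S_1$, of the infinite chain $S_D$, or of the tree $S_0=\omega^{<\omega}$ with the lower topology.

Both theorems take a countable base for granted, and many explicitly given spaces do not have one. Two large classes of such spaces will concern us. The first consists of the \emph{qcb-spaces}, the topological quotients of countably based spaces, which are the setting of computable analysis \cite{Sch,ELS}. The second consists of the sequential spaces that are \emph{definable}, in the sense that they have a Borel base and a Borel convergence relation. It includes the Sorgenfrey line, the Niemytzki plane, the split interval, the norm topology of $\ell^\infty$, and the Alexandrov topology of any Borel partial order. To find the canonical non-quasi-Polish spaces in these classes, one must find the canonical reasons for the absence of a countable base.

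We show that there are only finitely many such reasons. For Hausdorff spaces they are the following eight.
\begin{itemize}
\item The \emph{Arens space} $\mathbb A$ has points $x$, $x_k$, $x_{km}$ and the finest topology in which $x_k\to x$ and $x_{km}\to x_k$ for each $k$. The \emph{sequential fan} $\mathbb F$ has points $x$, $x_{km}$ and the finest topology in which $x_{km}\to x$ for each $k$.
\item The discrete space $\mathbb D$ of size continuum, and the Sorgenfrey line $\mathbb S$.
\item Two \emph{bow-ties} $\mathbb B(Y)$, where $Y$ is either the discrete space $2^{<\omega}$ or the product $\omega\times\cantor$. The \emph{line} of $z\in\cantor$ is the set of prefixes of $z$ in the first case and $\omega\times\{z\}$ in the second. Start with the usual compact metrizable topology on $Y\cup\cantor$, in which the line of $z$ converges to $z$, and refine it by declaring every line closed.
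\item Two \emph{cones} $\mathbb C(Y)$, for the same $Y$. Start with the one-point compactification $Y\cup\{\infty\}$, and again declare every line closed.
\end{itemize}
All of them are sequential, and all are regular except $\mathbb B(\omega\times\cantor)$ and $\mathbb C(\omega\times\cantor)$.

Our main results are Theorems~\ref{thm:base} and~\ref{thm:main}. There is a finite family $\FF$ such that a $T_0$-space from either class is countably based if and only if it contains no member of $\FF$. Adding de Brecht's four spaces gives a finite list of obstructions to being quasi-Polish. For regular spaces we obtain a metrization theorem with six forbidden subspaces (Corollary~\ref{cor:regular}). In the non-Hausdorff case the members of $\FF$ are described by finite patterns, and we do not enumerate them.

Several parts of this picture were known. The roles of $\mathbb A$ and $\mathbb F$ in Hausdorff spaces are classical \cite{Fr,Si}. Countable regular spaces with analytic topology were studied by S.~Todor\v cevi\'c and C.~Uzc\'ategui \cite{TU}, and tree-shaped obstructions like $\mathbb C(2^{<\omega})$ come from Todor\v cevi\'c's work on analytic gaps \cite{To96}. G.~Gruenhage \cite{Gr89} showed under PFA that a cometrizable space with no countable network has an uncountable subspace that is discrete or embeds in $\mathbb S$. The closest precedents are the basis theorems for separable Rosenthal compacta due to Todor\v cevi\'c \cite{To99} and to S.~Argyros, P.~Dodos and V.~Kanellopoulos \cite{ADK}, and we borrow from them the idea of classifying subspaces by Ramsey theory on trees. Those theorems are not special cases of ours, since convergence in a Rosenthal compactum need not be Borel. On the other hand, our proof assumes no countability, compactness or regularity, and no coarser metric.

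The main step is Theorem~\ref{thm:comb}. It turns the absence of a countable base into a configuration on the Cantor set which survives passage to any perfect subtree, so that Ramsey theory can be applied to it. The difficulty is that the convergent sequences supplied by the hypothesis may have terms that depend on one another, whereas the configuration requires independent terms. A variant of Gruenhage's game \cite{Gr76} removes this dependence.

After the preliminaries, Section~\ref{sec:canonical} defines $\FF$. Section~\ref{sec:qcb} treats spaces that are not strongly Fr\'echet, which settles the case of qcb-spaces, and Section~\ref{sec:frechet} treats strongly Fr\'echet spaces. The Hausdorff list is derived in Section~\ref{sec:hausdorff}, and the last section assembles the results.

\section{Preliminaries}

We refer to \cite{Ke} for descriptive set theory and to \cite{dB13} for quasi-Polish spaces. Closure is denoted by $\Cl$, the prefix relation by $\prec$, and the set of infinite extensions of a string $s$ by $[s]$. We order $\cantor$ lexicographically. For distinct $u,v\in\cantor$, their longest common prefix is $u\wedge v$, and its length is $\Delta(u,v)$. Regular spaces are assumed to be Hausdorff.

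A space is \emph{sequential} if its sequentially closed sets are closed. It is \emph{Fr\'echet} if each point of $\Cl(A)$ is the limit of a sequence from $A$. It is \emph{strongly Fr\'echet} if, whenever $A_0\supseteq A_1\supseteq\cdots$ and $x\in\bigcap_k\Cl(A_k)$, there are $x_k\in A_k$ with $x_k\to x$. We often use the fact that a sequence converges to $x$ as soon as each of its subsequences has a further subsequence converging to $x$.

\begin{defi}
A space $X$ \emph{contains} a sequential space $Z$ if there is an injection $f\colon Z\to X$ such that $z_n\to z$ if and only if $f(z_n)\to f(z)$. \qed
\end{defi}

Thus $Z$ is a copy of a subset of $X$ with the sequential topology determined by the inherited convergence. This is the usual notion of subspace for qcb-spaces. If $X$ is Fr\'echet then so are its subspaces, and $f$ is a topological embedding. In particular, a countably based space contains only countably based spaces.

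\begin{defi}
A topological space $X$ is \emph{definable} if its underlying set is a standard Borel space such that
\begin{enumerate}
\item the set $\{(x,(x_n)_n)\mid x_n\to x\}$ is Borel in $X\times X^\omega$, and
\item there is a Borel set $U\subseteq\baire\times X$ whose sections form a base. \qed
\end{enumerate}
\end{defi}

Borel subsets of a definable space are definable. If $X$ is definable and Fr\'echet, then the relation $x\in\Cl\{x_n\mid n\in\omega\}$ is analytic by (1) and co-analytic by (2), so it is Borel.

A \emph{pseudobase} is a family $\mathcal N$ of sets such that, whenever $x_n\to x$ and $V$ is an open set containing $x$, some $N\in\mathcal N$ with $x\in N\subseteq V$ contains almost all $x_n$. A continuous surjection $\delta$ from a subset of $\baire$ onto $X$ is an \emph{admissible representation} if every continuous map from a subset of $\baire$ to $X$ factors continuously through $\delta$. Every $T_0$ qcb-space is sequential and has a countable pseudobase and an admissible representation \cite{Sch,ELS}.

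For countably based spaces we will use the following result as it stands.

\begin{thm}[de Brecht \cite{dB18}]\label{thm:debrecht}
A co-analytic subset of a quasi-Polish space is quasi-Polish if and only if it has no $\bpi$-subset homeomorphic to $S_0$, $S_D$, $S_1$ or $S_2$. \qed
\end{thm}

\section{Canonical spaces}\label{sec:canonical}

In this section we show that convergence on a suitably indexed subset of a space can be reduced to one of finitely many patterns. The argument is in the spirit of \cite{LSV}, but we derive what we need directly from Milliken's theorem.

Let $C=\cantor\times[\omega]^{\leq 2}$. For $(z,\sigma)\in C$ we call $z$ the \emph{branch} and the elements of $\sigma$ the \emph{levels}. A \emph{strong subtree} $T$ is given by numbers $n_0<n_1<\cdots$ and binary strings $T(s)$ of length $n_{|s|}$, for $s\in2^{<\omega}$, such that $T(si)$ extends $T(s)i$. It induces a map $e_T\colon C\to C$ by
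\[e_T(z,\sigma)=\Bigl(\bigcup_k T(z\res k),\ \{n_i\mid i\in\sigma\}\Bigr).\]
Milliken's theorem \cite{Mi} says that for every Borel colouring of the strong subtrees with finitely many colours, there is a $T_0$ all of whose strong subtrees have the same colour. These are the trees that induce the maps $e_{T_0}\circ e_T$.

Fix an injection $\ell$ from $2^{<\omega}$ into the even numbers such that $|s|<|t|$ implies $\ell(s)<\ell(t)$. For $z\in\cantor$, let $\kappa(z)$ be the characteristic function of $\{\ell(t)\mid t1\prec z\}$. The map $\kappa$ is continuous and increasing, and $\Delta(\kappa(u),\kappa(v))=\ell(u\wedge v)$. Let $C_0$ consist of the points of $C$ with branch in the range of $\kappa$ and levels in the range of $\ell$.

\begin{defi}
The \emph{terms} of an indexed family of points of $C$ are the least and the greatest level of each member, and the number $\Delta(z,z')$ for the branches of each two members. The \emph{type} of the family records which terms are defined, how the defined terms compare, and the value $z(n)$ for each branch $z$ and defined term $n$. A family $(c,c_0,c_1,\dots)$ is \emph{regular} if $(c,c_i,c_j,c_k,c_l)$ has the same type for all $i<j<k<l$. \qed
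\end{defi}

Each item recorded in a type involves at most four members, so regular families have only finitely many types. By Ramsey's theorem, any family $(c,c_0,c_1,\dots)$ becomes regular after passing to a subsequence of $(c_n)$.

\begin{defi}
A map $\phi$ from $C_0$ to a $T_0$-space is \emph{canonical} if, for regular families $(c,c_0,c_1,\dots)$, the truth of $\phi(c_n)\to\phi(c)$ depends only on the type. Its range, with the sequential topology determined by the inherited convergence, is a \emph{canonical space}. \qed
\end{defi}

\begin{lem}
There are only finitely many canonical spaces up to homeomorphism.
\end{lem}
\begin{proof}
Given a canonical $\phi$, let $\Theta$ be the set of types of the regular families for which convergence holds. For an arbitrary family, $\phi(c_n)\to\phi(c)$ if and only if all its regular subfamilies $(c,c_{n_0},c_{n_1},\dots)$ have type in $\Theta$. By the $T_0$-axiom, convergence of constant sequences determines when $\phi(c)=\phi(c')$. Hence $\Theta$ determines the space.
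\end{proof}

\begin{lem}\label{lem:ramsey}
Let $X$ be a $T_0$-space, and let $\phi\colon C\to X$ be a map for which $\{(c,(c_n)_n)\mid\phi(c_n)\to\phi(c)\}$ is Borel. Then $\phi\circ e_{T_0}$ is canonical on $C_0$ for some strong subtree $T_0$.
\end{lem}
\begin{proof}
Let $\bar c$ be a regular family in $C_0$, and let $L$ be the set of values of its terms. If $L$ is finite, add to it all odd numbers larger than its elements. Enumerate $L$ as $n_0<n_1<\cdots$. Form $\bar c^*$ by replacing each branch $z$ with $z^*=(z(n_i))_{i\in\omega}$ and each level $n_i$ with $i$. Branches in $C_0$ vanish at odd numbers, so $\bar c^*$ depends only on the type $\theta$ of $\bar c$. We denote it by $\bar c_\theta$.

Two distinct branches of $\bar c$ first differ at an element of $L$. Hence the equations $T(z^*\res i)=z\res n_i$ are consistent, and they extend to the definition of a strong subtree $T$. For this tree, $e_T(\bar c_\theta)=\bar c$.

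Colour each strong subtree $T$ with the set of those $\theta$ for which the image of $\bar c_\theta$ under $\phi\circ e_T$ is a point together with a sequence converging to it. This colouring is Borel and finite. Let $T_0$ be given by Milliken's theorem. Each regular family in $C_0$ of type $\theta$ has the form $e_T(\bar c_\theta)$, so its behaviour under $\phi\circ e_{T_0}$ depends only on $\theta$.
\end{proof}

\begin{defi}
The finite family $\FF$ consists of $\mathbb D$ and one copy of each canonical space that is not countably based. \qed
\end{defi}

\section{Quotients of countably based spaces}\label{sec:qcb}

An \emph{array} in $X$ consists of points $x$, $x_k$ and $x_{km}$ ($k<m$), not necessarily distinct, with the following properties: $x_k\to x$, each column $(x_{km})_m$ converges to $x_k$, and no sequence $(x_{k_im_i})_i$ with $k_i\to\infty$ converges to $x$. Restricting the indices to an infinite set gives another array. A first countable space has no array, since one could choose $x_{k_i}$, and then $x_{k_im_i}$, in the $i$-th member of a decreasing base at $x$.

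\begin{lem}\label{lem:array}
A sequential space that is not strongly Fr\'echet has an array.
\end{lem}
\begin{proof}
Suppose the space is not Fr\'echet. Then for some set $A$, the set $A'$ of limits of sequences from $A$ is not sequentially closed. Take $x_k\in A'$ converging to some $x\notin A'$, and $x_{km}\in A$ converging to $x_k$. If the space is Fr\'echet, let $x$ and $(A_k)$ witness that it is not strongly Fr\'echet. Put $x_k=x$ and take $x_{km}\in A_k$ converging to $x$.
\end{proof}

\begin{lem}\label{lem:notSF}
Let $X$ be a $T_0$-space that is either a qcb-space or a definable sequential space. If $X$ is not strongly Fr\'echet, then it contains a countable member of $\FF$.
\end{lem}
\begin{proof}
Take an array, and define $\phi(z,\sigma)$ to be $x$, $x_k$ or $x_{km}$ according as $\sigma$ is $\emptyset$, $\{k\}$ or $\{k,m\}$. If Lemma~\ref{lem:ramsey} applies to $\phi$, then the resulting canonical space is a subarray, so it is countable and not first countable. The lemma applies directly when $X$ is definable.

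Suppose $X$ has a countable pseudobase $\mathcal N$, and put $\tau(a)=\{N\in\mathcal N\mid a\in N\}$, a point of the compact metrizable space $2^{\mathcal N}$. By Ramsey's theorem and diagonalization, we can pass to a subarray in which $\tau(x_k)$ converges, $\tau(x_{km})$ converges for each fixed $k$, and $\tau(x_{km})$ converges as $k\to\infty$. The image of this subarray under $\tau$ has countable closure.

Say that $r\in2^{\mathcal N}$ \emph{refines} $a$ if each neighbourhood of $a$ includes a member of $r$. Then $a_n\to a$ if and only if every cluster point of $(\tau(a_n))$ refines $a$. For the forward direction, apply the definition of a pseudobase to a subsequence along which $\tau(a_n)$ tends to the cluster point. For the converse, if infinitely many $a_n$ lie outside a neighbourhood $V$ of $a$, then a cluster point of their images has no member included in $V$. On our subarray only countably many cluster points can occur. Hence convergence is Borel there, and Lemma~\ref{lem:ramsey} applies.
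\end{proof}

\begin{thm}\label{thm:qcb}
A $T_0$ qcb-space is countably based if and only if it contains no countable member of $\FF$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:notSF}, it suffices to recall why a strongly Fr\'echet space with a countable pseudobase is countably based. Let $V$ be an open neighbourhood of $x$, and list the members of the pseudobase included in $V$ as $N_0,N_1,\dots$. If no $N_0\cup\dots\cup N_k$ were a neighbourhood of $x$, there would be $x_k\notin N_0\cup\dots\cup N_k$ with $x_k\to x$, which is impossible. So the interiors of finite unions of members of the pseudobase form a base.
\end{proof}

\section{Strongly Fr\'echet spaces}\label{sec:frechet}

Throughout this section, $X$ is a definable strongly Fr\'echet $T_0$-space. Our goal is to find the following configuration in $X$ when it has no countable base.

\begin{defi}
A \emph{comb} consists of points $x_z$, for $z\in\cantor$, and $y_t(z)$, for $t1\prec z$, such that
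\begin{enumerate}
\item[(C1)] $x_z\notin\Cl\{y_t(z)\mid t1\prec z\}$, and
\item[(C2)] $y_{u\wedge v_n}(v_n)\to x_u$ whenever $v_n\to u$ and $v_n>u$ for all $n$.
\end{enumerate}
The comb is \emph{Borel} if these points are Borel functions of $z$. \qed
\end{defi}

\begin{lem}\label{lem:combbase}
In any space, the points of a comb form a subspace with no countable base.
\end{lem}
\begin{proof}
Suppose there is a countable base. By (C1), there are a basic set $V$ and an uncountable $A\subseteq\cantor$ such that, for every $z\in A$, the set $V$ contains $x_z$ and none of the points $y_t(z)$. Some $u\in A$ is a limit of larger members of $A$, and this contradicts (C2).
\end{proof}

We use the language of Cohen genericity. A \emph{model} is a countable transitive model of a sufficient fragment of ZFC. Each model is tacitly chosen to contain codes for the Borel objects under discussion. A point is \emph{generic} over $M$ if it belongs to every dense open set coded in $M$, and it then belongs to every comeager Borel set coded in $M$. A family of points is \emph{mutually generic} if each of its finite subfamilies is generic in the corresponding product. If $w,z_0,z_1,\dots$ are mutually generic over $M$, then the $z_i$ are mutually generic over $M[w]$.

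\begin{lem}\label{lem:thin}
Let $q_0,q_1,\dots\in\omega^{<\omega}$, and let $G$ be a comeager Borel subset of $\prod_i[q_i]$, with $(q_i)$ and $G$ coded in $M$. Let $I\subseteq\omega$ be infinite, and let $z_i\in[q_i]$, for $i\in I$, be mutually generic over $M$. Then some element of $G$ agrees with $(z_i)$ on an infinite subset of $I$.
\end{lem}
\begin{proof}
Take dense open sets $D_n$ in $M$ whose intersection is included in $G$. We construct decreasing basic open boxes $B_n$ and increasing finite sets $J_n\subseteq I$ such that $z_i$ lies in the $i$-th factor of $B_n$ for $i\in J_n$. Start with the whole product and $J_0=\emptyset$.

Consider the boxes inside $B_n\cap D_n$ whose first $n$ factors are given by strings of length at least $n$. Their projections to the coordinates in $J_n$ have dense union in the projection of $B_n$. By genericity, one of these projections contains $(z_i)_{i\in J_n}$. Let $B_{n+1}$ be such a box. Obtain $J_{n+1}$ by adding a new $i\in I$ for which the $i$-th factor of $B_{n+1}$ is still $[q_i]$. The unique point of $\bigcap_nB_n$ is as required.
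\end{proof}

Fix a Borel map $y\colon\baire\to X$ and a point $x\in X$. For open $O\subseteq\baire$, the set of sequences $(z_n)\in(\baire)^\omega$ with
\[x\in\Cl\{y(z_n)\mid z_n\in O\}\]
is Borel and invariant under permutations of the coordinates. By the topological zero-one law it is either meager or comeager. We call $O$ \emph{small} for $(y,x)$ in the first case and \emph{large} in the second. Small sets are closed under finite unions and open subsets, and an open set with a dense small subset is small.

Lemma~\ref{lem:thin} has two consequences for any model containing the data, including $x$.
\begin{enumerate}
\item[(G1)] Suppose $y(z_i)\to x$ for comeager many $(z_i)\in\prod_i[q_i]$. Then $y(z_i)\to x$ along $I$ whenever $I$ is infinite and $z_i\in[q_i]$, for $i\in I$, are mutually generic.
\item[(G2)] If $O$ is small and $A\subseteq O$ is a set of mutually generic points, then $x\notin\Cl(y(A))$.
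\end{enumerate}
For (G1), apply the lemma to each infinite subset of $I$. For (G2), suppose $x\in\Cl(y(A))$. Then $y(z_n)\to x$ for some sequence in $A$ that is either constant or injective. A single generic point is a term of a generic sequence, which excludes the first case. The lemma, with every $q_i$ empty, excludes the second.

The next lemma is a generic form of the strong Fr\'echet property.

\begin{lem}\label{lem:game}
Assume that $X$ is countable, or that every countable subspace of $X$ is first countable. If $O_0\supseteq O_1\supseteq\cdots$ are large for $(y,x)$, then there are strings $q_i$ with $[q_i]\subseteq O_i$ such that $y(z_i)\to x$ for comeager many $(z_i)\in\prod_i[q_i]$.
\end{lem}
\begin{proof}
First let $X$ be countable, and let $A_i$ be the set of $a$ for which $y^{-1}(a)\cap O_i$ is non-meager. Comeager many points of $O_i$ are mapped into $A_i$, so $x\in\Cl(A_i)$. Take $a_i\in A_i$ with $a_i\to x$, and choose $[q_i]\subseteq O_i$ in which $y^{-1}(a_i)$ is comeager.

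Now assume that countable subspaces are first countable, and consider the following game. At the start of round $n$ there is an $n$-tuple of strings, which we identify with a box in $(\baire)^n$. Player~II properly extends each of the strings and names a small open set $N$. Player~I may extend the strings further, and appends a new string $q$ with $[q]\cap N=\emptyset$. Such a string exists because $N$ is not dense. A play determines a sequence $(z_n)$ in $\baire$, and II wins if $x\in\Cl\{y(z_n)\mid n\in\omega\}$. The game is Borel, hence determined \cite[20.5]{Ke}.

\emph{Player I has no winning strategy.} Let $\sigma$ be a strategy for I. At each position where II is to move, and for each box that $\sigma$ gives in answer to some move of II, select one such move. This produces a countable tree of positions following $\sigma$. For a position $p$ in this tree, let $B_p$ be its current box. For $\bar z\in B_p$, let $R(p,\bar z)$ be the set of $z$ such that $(\bar z,z)\in B_{p'}$ for some immediate successor $p'$ of $p$. We claim that
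\begin{equation}\label{eq:R}
x\in\Cl\{y(d_k)\mid d_k\in R(p,\bar z)\}
\end{equation}
for comeager many pairs $(\bar z,(d_k)_k)\in B_p\times(\baire)^\omega$.

For each box $B$ that II can play at $p$, let $R_B$ be the union of the last factors of the answers of $\sigma$ to the moves $(B,N)$. This set is large, since otherwise II could play $N=R_B$. Hence comeager many $(d_k)$ satisfy $x\in\Cl\{y(d_k)\mid d_k\in R_B\}$ for all $B$. Fix such a sequence, and a countable base $(V_m)$ at $x$ in the subspace $\{x\}\cup\{y(d_k)\mid k\in\omega\}$. For each $m$, the set of $\bar z\in B_p$ such that $R(p,\bar z)$ contains some $d_k$ with $y(d_k)\in V_m$ is open. It is also dense, because it meets every $B$. So \eqref{eq:R} holds for comeager many $\bar z$, and the claim follows from the Kuratowski--Ulam theorem.

Let $(d_k)$ now be a sequence generic over a model containing the tree, and let $(V_m)$ be a decreasing base at $x$ in the corresponding countable subspace. Suppose we have reached a position $p$ with $\bar z=(d_{k_0},\dots,d_{k_{n-1}})\in B_p$, where $k_0<\dots<k_{n-1}$. The pair consisting of $\bar z$ and $(d_k)_{k>k_{n-1}}$ is generic. By \eqref{eq:R}, there is $k_n>k_{n-1}$ with $d_{k_n}\in R(p,\bar z)$ and $y(d_{k_n})\in V_n$. Move to a successor of $p$ whose box contains $(\bar z,d_{k_n})$. The resulting play follows $\sigma$ and has outcome $(d_{k_n})$. Since $y(d_{k_n})\to x$, it is won by II.

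\emph{So II has a winning strategy $\tau$.} Only countably many positions follow $\tau$. List the small sets that it names as $N_0,N_1,\dots$, and choose $[q_i]\subseteq O_i$ disjoint from $N_0\cup\dots\cup N_i$. Let $(z_i)\in\prod_i[q_i]$ be generic over a model containing $(q_i)$ and these positions, and let $I\subseteq\omega$ be infinite.

We build a play following $\tau$ whose outcome is a subsequence of $(z_i)_{i\in I}$. Suppose $\tau$ has just played $(B,N)$, and $(z_{i_0},\dots,z_{i_{n-1}})\in B$. Choose a larger $i_n\in I$ with $[q_{i_n}]\cap N=\emptyset$. Player~I can play any box inside $B\times[q_{i_n}]$, so the boxes with which $\tau$ answers these moves have dense union there. One of them contains $(z_{i_0},\dots,z_{i_n})$, and we continue with it. As $\tau$ is winning, $x\in\Cl\{y(z_i)\mid i\in I\}$. This holds for every infinite $I$, so $y(z_i)\to x$.
\end{proof}

We next express the absence of a countable base in terms of Baire category. Let $P$ be the Borel set of pairs $w=(a,(b_j)_j)\in X\times X^\omega$ with $a\notin\Cl\{b_j\mid j\in\omega\}$, and write $a(w)$ and $b_j(w)$ for the components of $w$. Call $S\subseteq P$ \emph{separated} if the open set
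\[V_S=X\setminus\Cl\{b_j(w)\mid w\in S,\ j\in\omega\}\]
contains $a(w)$ for all $w\in S$. Equivalently, there are no $w,w_n\in S$ and $j_n\in\omega$ with $b_{j_n}(w_n)\to a(w)$.

\begin{lem}\label{lem:GH}
If $X$ is not countably based, then there is a Borel map from $\baire$ to $P$ under which no non-meager Borel set has a separated image.
\end{lem}
\begin{proof}
We first check that $P$ is not covered by countably many separated sets $S_i$. If it were, then $X$ and the sets $V_{S_i}$ would form a base. Indeed, suppose $V\neq X$ is open, $a\in V$, and no $V_{S_i}$ satisfies $a\in V_{S_i}\subseteq V$. Choose $b_i\notin V$, with $b_i\in V_{S_i}$ whenever $a\in V_{S_i}$. Then $(a,(b_j)_j)$ belongs to some $S_i$. This gives $a\in V_{S_i}$ and $b_i\notin V_{S_i}$, a contradiction.

The rest is the usual Gandy--Harrington argument, as in \cite{Le}. We regard $X$ as a subset of $\baire$, and work relative to a parameter that makes $X$, $P$ and the convergence relation $\Delta^1_1$. Recall that the $\Sigma^1_1$ set $\Omega$ of points $w$ with $\omega_1^w=\omega_1^{\mathrm{CK}}$ meets every non-empty $\Sigma^1_1$ set, and that its $\Sigma^1_1$ subsets are a base for a Polish topology on it.

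Being separated is $\Pi^1_1$ on $\Sigma^1_1$. Hence the set $P^*$, obtained by removing from $P$ all separated $\Delta^1_1$ sets, is a non-empty $\Sigma^1_1$ set. By the reflection theorem \cite{HMS}, each separated $\Sigma^1_1$ set is included in a separated $\Delta^1_1$ set. So no non-empty $\Sigma^1_1$ subset of $P^*$ is separated. Give $W=P^*\cap\Omega$ the Polish topology above.

Let $G\subseteq W$ be comeager in a non-empty $\Sigma^1_1$ set $S\subseteq W$. The sequences $(w,(w_n,j_n)_n)\in\Omega$ with $w,w_n\in S$ and $b_{j_n}(w_n)\to a(w)$ form a non-empty $\Sigma^1_1$ set $H$, which we topologize in the same way. The projections to $w$ and to each $w_n$ are continuous open maps from $H$ to $S$. The preimages of $G$ under them are therefore comeager and have a common point. So $G$ is not separated.

Singletons are separated, so $W$ has no isolated points. It thus has a dense $G_\delta$ subset homeomorphic to $\baire$, and the inclusion of this subset into $P$ is the required map.
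\end{proof}

\begin{thm}\label{thm:comb}
If $X$ is not countably based, then $X$ contains $\mathbb D$ or has a Borel comb.
\end{thm}
\begin{proof}
If some countable subspace of $X$ is not first countable, replace $X$ by it. Thus Lemma~\ref{lem:game} is available. Composing with the map of Lemma~\ref{lem:GH}, we regard $a$ and the $b_j$ as Borel maps from $\baire$ to $X$. Define $b\colon\baire\to X$ by $b(jw)=b_j(w)$. For a string $s$, let $E_s$ be the set of $w\in[s]$ such that $[s]$ is small for $(a,a(w))$. Category quantifiers preserve Borel sets \cite[16.1]{Ke}, so $E_s$ is Borel.

Suppose first that some $E_s$ is non-meager. Fix a model $M$. By Mycielski's theorem, $E_s$ includes a Cantor set $K$ of points that are mutually generic over $M$. For $w\in K$, applying (G2) over $M[w]$ gives $a(w)\notin\Cl(a(K\setminus\{w\}))$. Hence $a(K)$ is a copy of $\mathbb D$.

From now on we assume that every $E_s$ is meager. Let $w$ lie outside all of them, and let $s\prec w$. We claim that $O=\bigcup_j[js]$ is large for $(b,a(w))$.

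Apply Lemma~\ref{lem:game} to $(a,a(w))$ and the constant sequence $[s]$, obtaining strings $q_k$ that extend $s$. Let $M_0$ be a model containing $w$ and $(q_k)$. Given $M_k$, the points of $[q_k]$ that are generic over $M_k$ form a non-meager Borel set. This set therefore has elements $z_k$ and $w_{kn}$ such that $b(j_{kn}w_{kn})\to a(z_k)$ as $n\to\infty$, for some numbers $j_{kn}$. Let $M_{k+1}$ be a model containing $M_k$ and these points.

The $z_k$ are mutually generic over $M_0$, so $a(z_k)\to a(w)$ by (G1). Consequently
\[a(w)\in\Cl\{b(j_{kn}w_{kn})\mid k\geq m,\ n\in\omega\}\quad\text{for every }m.\]
Since $X$ is strongly Fr\'echet, some sequence $b(j_{k_in_i}w_{k_in_i})$ with $k_0<k_1<\cdots$ converges to $a(w)$. The points $j_{k_in_i}w_{k_in_i}$ belong to $O$ and are mutually generic over $M_0$. By (G2), $O$ is large, as claimed.

By the claim and Lemma~\ref{lem:game}, for comeager many $w$ there are numbers $j_i(w)$ and strings $s_i(w)$ extending $w\res i$ such that
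\begin{equation}\label{eq:conv}
b_{j_i(w)}(z_i)\to a(w)\quad\text{for comeager many }(z_i)\in\prod_i[s_i(w)].
\end{equation}
This is a Borel condition on $w$ and $(j_i,s_i)_i$. By the Jankov--von Neumann theorem, we can choose the functions $j_i$ and $s_i$ to be continuous on a dense $G_\delta$ set $W_0$. Fix a model $M$ that codes them.

We construct strings $r_t\in\omega^{<\omega}$ and numbers $i_t$, $m_t$, for $t\in2^{<\omega}$, starting with the empty string at the root. Given $r_t$, take $w\in W_0\cap[r_t]$ and $i_t>\max\{|r_t|,|t|\}$, and put $m_t=j_{i_t}(w)$. Choose incompatible extensions $r_{t0}$ and $r_{t1}$ of $r_t$ such that $r_{t1}$ extends $s_{i_t}(w)$, and such that $j_{i_t}$ and $s_{i_t}$ take the values $m_t$ and $s_{i_t}(w)$ throughout $W_0\cap[r_{t0}]$. These requirements are preserved when the strings are extended. So at the end of each stage we can extend the new strings to meet finitely many dense open subsets of finite powers of $\baire$, as in the proof of Mycielski's theorem. This makes the points $h(z)=\bigcup_nr_{z\res n}$, for $z\in\cantor$, mutually generic over $M$. In particular they lie in $W_0$.

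Put $x_z=a(h(z))$ and $y_t(z)=b_{m_t}(h(z))$. Condition (C1) holds by the definition of $P$. For (C2), let $v_n\to u$ with $v_n>u$, and put $t_n=u\wedge v_n$. It suffices to treat the case where the numbers $i_n=i_{t_n}$ are strictly increasing and the $v_n$ are distinct. Since $t_n0\prec u$ and $t_n1\prec v_n$, we have
\[m_{t_n}=j_{i_n}(h(u))\quad\text{and}\quad h(v_n)\in[s_{i_n}(h(u))].\]
The points $h(v_n)$ are mutually generic over $M[h(u)]$. So \eqref{eq:conv} and (G1) give $y_{t_n}(v_n)\to x_u$.
\end{proof}

Given a Borel comb, define $\phi\colon C\to X$ by $\phi(z,\{n\})=y_{z\res n}(z)$ when $z(n)=1$, and $\phi(z,\sigma)=x_z$ in all other cases. Let $\phi'=\phi\circ e_{T_0}$ be as in Lemma~\ref{lem:ramsey}, and put
\[x'_z=\phi'(\kappa(z),\emptyset),\qquad y'_t(z)=\phi'(\kappa(z),\{\ell(t)\})\quad(t1\prec z).\]
The induced map on branches is continuous and increasing, and the images of $u<v$ split at the level corresponding to $\ell(u\wedge v)$. Hence these points again form a comb, which we call a \emph{canonical comb}. They make up the set $\phi'(C_0)$, so Lemma~\ref{lem:combbase} yields the following.

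\begin{cor}\label{cor:SF}
If $X$ is not countably based, then it contains $\mathbb D$ or has a canonical comb. In either case it contains a member of $\FF$. \qed
\end{cor}

\section{Hausdorff spaces}\label{sec:hausdorff}

Uniqueness of limits eliminates most of the patterns. For arrays this is classical \cite{Fr,Si}, and we include the short argument.

\begin{lem}\label{lem:Harray}
A Hausdorff space with an array contains $\mathbb A$ or $\mathbb F$.
\end{lem}
\begin{proof}
Only finitely many columns can have a term equal to their own limit, and we discard these columns.

If $x_k=x$ for infinitely many $k$, keep only those $k$. Select subsequences of the columns one term at a time. Separate each selected term from $x$ by disjoint open sets, and take all later terms from the open set around $x$. The selected terms are distinct and isolated among themselves, and together with $x$ they give a copy of $\mathbb F$.

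Otherwise, we can pass to a subsequence of $(x_k)$ whose terms have pairwise disjoint open neighbourhoods $U_k$ with $x\notin\Cl(U_k)$. Thin the $k$-th column to an injective sequence in $U_k$. The result is a copy of $\mathbb A$.
\end{proof}

\begin{lem}\label{lem:Hcomb}
A strongly Fr\'echet Hausdorff space with a canonical comb contains $\mathbb D$, $\mathbb S$, a bow-tie or a cone.
\end{lem}
\begin{proof}
Denote the comb by $x_z$, $y_t(z)$, and assume that the space contains neither $\mathbb D$ nor $\mathbb S$. The type of a family of indices $z$ and $(t,z)$ is determined by the way its branches and nodes sit in the binary tree, together with the order of the values of $\ell$ on its nodes and on the meets of its branches. Equality of two points of the comb depends only on the type of their indices.

A pair $(t,v)$ with $t1\prec v$ has one of six \emph{positions} relative to a branch $u$:
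\begin{center}
\begin{tabular}{ll}
(P1) $v=u$, & (P4) $t0\prec u$,\\
(P2) $t1\prec u$ and $v<u$, & (P5) $t\not\prec u$ and $v<u$,\\
(P3) $t1\prec u$ and $v>u$, & (P6) $t\not\prec u$ and $v>u$.
\end{tabular}
\end{center}
Call $u$ \emph{typical} if it has infinitely many zeros and infinitely many ones. Relative to a typical $u$, each position occurs with $t$ arbitrarily long and $v$ arbitrarily close to $u$.

A sequence $(t_n,v_n)$ \emph{escapes to} $u$ if $|t_n|\to\infty$ and $v_n\to u$. We always thin such a sequence so that all its terms have the same position, and so that the nodes $t_n$ and $u\wedge v_n$ (when defined) are shorter than those of the next term. A tail of the sequence then forms a regular family with any given index. The type of this family depends only on the position of the sequence and on the position of the index relative to $u$. For an index $w\in\cantor$, the latter means whether $w<u$, $w=u$ or $w>u$.

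\emph{Step 1. Each of the maps $z\mapsto x_z$ and $z\mapsto y_t(z)$ is continuous. The first is constant or injective, and the maps $y_t$ are all constant or all injective.}

The second assertion holds because, in each case, all pairs $z<z'$ have the same type. Let $f$ be one of the maps, and suppose it is injective. Let $z_n\to z$ strictly monotonically. Then $f(z_n)$ cannot converge to $f(w)$ with $w\neq z$. Indeed, moving $w$ slightly does not change the type of a regular tail, and this would give a second limit. Whether $f(z_n)\to f(z)$ depends only on the side from which $z_n$ approaches $z$. If convergence holds on neither side, the range of $f$ is discrete. If it holds on exactly one side, binary expansions give a copy of $\mathbb S$ in the range. So it holds on both sides.

\emph{Step 2. If $(t_n,v_n)$ escapes to $u$ in position \textup{(P4)}, \textup{(P5)} or \textup{(P6)}, then $y_{t_n}(v_n)\to x_u$.}

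For (P4) this is (C2). For the other two positions one example suffices. Take a typical $u$, and typical $u_k\to u$ approaching from the required side. By (C2), $x_{u_k}$ is a limit of points $y_t(v)$ with $t0\prec u_k$ and $t\not\prec u$. By Step~1, $x_{u_k}\to x_u$. The strong Fr\'echet property gives a sequence of such points, with $k\to\infty$, that converges to $x_u$.

\emph{Step 3. We always have $y_t(v)\neq x_z$, and $y_t(v)\neq y_{t'}(v')$ when $t\neq t'$.}

If $y_t(v)=x_z$, then (C1) shows that $z\neq v$ and that $x$ is not constant. Moving $z$ slightly then contradicts the injectivity of $x$.

Suppose $y_t(v)=y_{t'}(v')$ with $\ell(t)<\ell(t')$. If $t'\not\prec v$, the type is unchanged when $(t',v')$ is replaced by any pair whose node extends $t'$. By (C2), $y_t(v)$ is then some $x_u$, which we have just excluded.

If $t'\prec v$, then the equality holds for all pairs of indices in which $t'$ properly extends $t$ and $(t',v')$ has the given position relative to $v$. It follows that, for typical $v$, the point $y_t(v)$ does not depend on $t$. Take a typical $u$ with $t1\prec u$, and typical $v_n>u$ in $[t1]$ converging to $u$. Then $y_t(v_n)=y_{u\wedge v_n}(v_n)$ converges to $x_u$ by (C2), and to $y_t(u)$ by Step~1. This is again excluded.

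\emph{Step 4. If $(t_n,v_n)$ escapes to $u$, then $y_{t_n}(v_n)$ has no limit in the comb other than possibly $x_u$.}

A limit $x_w\neq x_u$ is ruled out by moving $w$ slightly. Suppose the limit is $y_t(v)$. By canonicity we may take $u$ to be typical. Some $(t',v')$ with $t'\neq t$ then has the same position as $(t,v)$ relative to $u$. So $y_{t'}(v')$ is also a limit, contrary to Step~3.

\emph{Step 5. The embedding.} For a finite or infinite binary sequence $s$, let $g(s)=1s(0)1s(1)\cdots$. If $s\prec z$ then $g(s)1\prec g(z)$, and otherwise $g(s)\not\prec g(z)$.

Suppose that sequences escaping to $u$ in positions (P2) and (P3) both converge to $x_u$. By (C1) the maps $y_t$ are not constant, so they are injective. In this case let $Y=\omega\times\cantor$, and send $(n,z)$ to $y_{g(z\res n)}(g(z))$.

Otherwise let $Y=2^{<\omega}$, and send $s$ to $y_{g(s)}(v_s)$. Here $v_s$ is the least element of $[g(s)1]$ if convergence fails for (P2), and the greatest element if it fails only for (P3).

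In either case the map is injective and continuous on $Y$, and its range avoids the points $x_z$. Consider a sequence in $Y$ that tends to $z$ in the compact metrizable topology of $Y\cup\cantor$. If it avoids the line of $z$, then its image converges to $x_{g(z)}$, by Step~2 and the choice of the case. If it lies on the line, then no subsequence of its image has a limit in the comb, by (C1), the choice of $v_s$, and Step~4.

Every sequence in $Y$ has a subsequence of one of these two kinds, or one that converges in $Y$. So if $x$ is injective, adding $z\mapsto x_{g(z)}$ gives a copy of $\mathbb B(Y)$. If $x$ is constant, sending $\infty$ to its value gives a copy of $\mathbb C(Y)$.
\end{proof}

None of the eight spaces is countably based. This is well known for $\mathbb A$, $\mathbb F$, $\mathbb D$ and $\mathbb S$. Each bow-tie or cone has a comb, in which $y_t(z)$ is the point of height $|t|+1$ on the line of $z$. Combining Lemma~\ref{lem:array} and Corollary~\ref{cor:SF} with the two lemmas above, we arrive at the following.

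\begin{thm}\label{thm:hausdorff}
A definable sequential Hausdorff space is countably based if and only if it contains none of $\mathbb A$, $\mathbb F$, $\mathbb D$, $\mathbb S$, the two bow-ties and the two cones. \qed
\end{thm}

\section{Sequential spaces}

Theorem~\ref{thm:qcb}, Lemma~\ref{lem:notSF} and Corollary~\ref{cor:SF} together give the basis theorem.

\begin{thm}\label{thm:base}
Let $X$ be a $T_0$-space that is either a qcb-space or a definable sequential space. Then $X$ is countably based if and only if it contains no member of the finite family $\FF$. \qed
\end{thm}

We can now extend the theorems of Hurewicz and de Brecht.

\begin{thm}[Hurewicz's theorem for sequential spaces]\label{thm:main}
Let $X$ be a $T_0$-space that is either a definable sequential space, or a qcb-space having an admissible representation with co-analytic domain. Then $X$ is quasi-Polish if and only if it contains no member of $\FF$ and has no $\bpi$-subset homeomorphic to $S_0$, $S_D$, $S_1$ or $S_2$.
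\end{thm}
\begin{proof}
Necessity follows from Theorems~\ref{thm:debrecht} and~\ref{thm:base}. Conversely, if $X$ contains no member of $\FF$, then it is countably based. It therefore embeds in the quasi-Polish space $\mathcal P(\omega)$ with the Scott topology. By Theorem~\ref{thm:debrecht}, it remains to show that the image is co-analytic.

If $X$ is definable, then each open set is a countable union of sections of the Borel base, hence Borel. The embedding is thus a Borel injection, and its image is Borel by the Lusin--Souslin theorem.

In the other case, identify $X$ with its image, and let $\delta$ be admissible with co-analytic domain. The continuous surjection $\rho\colon\baire\to\mathcal P(\omega)$ given by $\rho(p)=\{n\mid\exists k\ p(k)=n+1\}$ has a Borel right inverse $s$. By admissibility, $\rho=\delta\circ h$ on $\rho^{-1}(X)$ for some continuous $h$. Extend $h$ and $\delta$ to Borel maps $\bar h$ and $\bar\delta$ on all of $\baire$. A point $x\in\mathcal P(\omega)$ belongs to $X$ if and only if $\bar h(s(x))$ is in the domain of $\delta$ and $\bar\delta(\bar h(s(x)))=x$. This condition is co-analytic.
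\end{proof}

For regular spaces the statement involves only classical notions.

\begin{cor}\label{cor:regular}
A regular definable sequential space is separable and metrizable if and only if it contains none of
\[\mathbb A,\quad\mathbb F,\quad\mathbb D,\quad\mathbb S,\quad\mathbb B(2^{<\omega}),\quad\mathbb C(2^{<\omega}).\]
It is Polish if and only if, in addition, it has no closed subset homeomorphic to the rationals.
\end{cor}
\begin{proof}
The conditions are clearly necessary. A space that contains neither $\mathbb A$ nor $\mathbb F$ is strongly Fr\'echet by Lemmas~\ref{lem:array} and~\ref{lem:Harray}. The spaces that it contains are then topological subspaces, so they are regular. The first assertion now follows from Theorem~\ref{thm:hausdorff} and Urysohn's metrization theorem. As in the previous proof, an embedding of such a space in the Hilbert cube has Borel image. So the second assertion follows from Hurewicz's theorem.
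\end{proof}

Neither hypothesis of the corollary can be dropped. For sequentiality, consider $\omega\cup\{\infty\}$, where the points of $\omega$ are isolated and the neighbourhoods of $\infty$ are given by the sets of density one. This space is regular and definable, and it has no countable base. All its convergent sequences are eventually constant, so the only spaces it contains are countable and discrete.

For definability, consider a Bernstein subset of $\mathbb S$. It is regular, first countable and hereditarily separable, but not metrizable. These properties exclude $\mathbb A$, $\mathbb F$, $\mathbb D$ and $\mathbb C(2^{<\omega})$. It also contains neither $\mathbb S$ nor $\mathbb B(2^{<\omega})$, because a continuous injection of $\mathbb S$ or of $\cantor$ into the real line has a perfect set in its range.

\begin{thebibliography}{99}

\bibitem{ADK} S.~A. Argyros, P.~Dodos and V.~Kanellopoulos, \emph{A classification of separable Rosenthal compacta and its applications}, Dissertationes Math. \textbf{449} (2008).

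\bibitem{dB13} M.~de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic \textbf{164} (2013), 356--381.

\bibitem{dB18} M.~de Brecht, \emph{A generalization of a theorem of Hurewicz for quasi-Polish spaces}, Log. Methods Comput. Sci. \textbf{14}(1:13) (2018), 1--18.

\bibitem{ELS} M.~Escard\'o, J.~Lawson and A.~Simpson, \emph{Comparing Cartesian closed categories of (core) compactly generated spaces}, Topology Appl. \textbf{143} (2004), 105--145.

\bibitem{Fr} S.~P. Franklin, \emph{Spaces in which sequences suffice II}, Fund. Math. \textbf{61} (1967), 51--56.

\bibitem{Gr76} G.~Gruenhage, \emph{Infinite games and generalizations of first-countable spaces}, General Topology Appl. \textbf{6} (1976), 339--352.

\bibitem{Gr89} G.~Gruenhage, \emph{Cosmicity of cometrizable spaces}, Trans. Amer. Math. Soc. \textbf{313} (1989), 301--315.

\bibitem{HMS} L.~Harrington, D.~Marker and S.~Shelah, \emph{Borel orderings}, Trans. Amer. Math. Soc. \textbf{310} (1988), 293--302.

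\bibitem{Hu} W.~Hurewicz, \emph{Relativ perfekte Teile von Punktmengen und Mengen (A)}, Fund. Math. \textbf{12} (1928), 78--109.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Le} D.~Lecomte, \emph{A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4181--4193.

\bibitem{LSV} A.~Louveau, S.~Shelah and B.~Veli\v ckovi\'c, \emph{Borel partitions of infinite subtrees of a perfect tree}, Ann. Pure Appl. Logic \textbf{63} (1993), 271--281.

\bibitem{Mi} K.~R. Milliken, \emph{A partition theorem for the infinite subtrees of a tree}, Trans. Amer. Math. Soc. \textbf{263} (1981), 137--148.

\bibitem{Sch} M.~Schr\"oder, \emph{Extended admissibility}, Theoret. Comput. Sci. \textbf{284} (2002), 519--538.

\bibitem{Si} F.~Siwiec, \emph{Generalizations of the first axiom of countability}, Rocky Mountain J. Math. \textbf{5} (1975), 1--60.

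\bibitem{To96} S.~Todor\v cevi\'c, \emph{Analytic gaps}, Fund. Math. \textbf{150} (1996), 55--66.

\bibitem{To99} S.~Todor\v cevi\'c, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. \textbf{12} (1999), 1179--1212.

\bibitem{TU} S.~Todor\v cevi\'c and C.~Uzc\'ategui, \emph{Analytic $k$-spaces}, Topology Appl. \textbf{146--147} (2005), 511--526.

\end{thebibliography}

\end{document}
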